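\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Gaps of the difference Treibich-Verdier operator]{Open and collapsed gaps of the difference Treibich-Verdier operator with irrational step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Diejen's operator is the difference analogue of the Treibich-Verdier operator. For an irrational step it gives a family of quasi-periodic Jacobi operators with eight real couplings. We determine exactly which spectral gaps are open, for every irrational step and all couplings off one critical hypersurface. A gap collapses if and only if one of four dual couplings lies in an explicit finite set depending on the gap. Consequently the spectrum is either a Cantor set or a finite union of bands, and we classify the finite-gap cases. The proof uses a three-term recurrence attached to a chain of Hardy spaces, almost reducibility, and a comparison of winding numbers.
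\end{abstract}
\maketitle

\section{Introduction}

We fix $h>0$ and put $\tau=4ih$, $\omega_0=0$, $\omega_1=1$, $\omega_2=\tau$, $\omega_3=1+\tau$. Let $\wp,\zeta$ be the Weierstrass functions of $\Z+\Z\tau$, and let $\theta_1,\dots,\theta_4$ be Jacobi's theta functions, where $\theta_1$ vanishes on this lattice. We write
\[
\lambda=\theta_1\theta_2,\qquad \mu=\theta_3\theta_4,\qquad \Gamma=\R+ih .
\]

The \emph{Treibich-Verdier potential} $\sum_{k=0}^3l_k(l_k+1)\wp(z+\frac{\omega_k}{2})$ is algebro-geometric when the $l_k$ are integers \cite{TV}. Chen, Kuo, Lin and Takemura \cite{CKLT} asked when its spectral polynomial has real and distinct roots. They proved this in three families of cases by means of a three-term recurrence, and Chen and Lin \cite{CL} later found the sharp condition. If the potential is real and smooth on a line, these roots are the band edges. The question then belongs to the classical \emph{coexistence problem}, which asks for the list of open gaps. Its model answer is due to Ince.\medskip

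\noindent\textbf{Theorem A.} (\cite{Ince}, \cite[Chapter VII]{MW}) \emph{Let $l\geq0$ and consider the potential $l(l+1)\wp(x+\frac{\tau}{2})$, $x\in\R$. If $l\notin\Z$, all gaps are open. If $l\in\Z$, exactly the first $l$ gaps are open.}\medskip

Van Diejen \cite{vD} introduced a difference operator with eight couplings which tends to the Treibich-Verdier operator as the step $\alpha$ tends to $0$. For integer couplings it is algebro-geometric, by Krichever and Zabrodin \cite{KZ} in the Lam\'e case and by Chalykh \cite{Cha} in general. We study the following self-adjoint form of it. Let $\alpha\in(0,1)$ and $t_1,\dots,t_4\in\C$ with $|\im t_r|<h$. On $\Gamma$ define
\begin{align}
a(y)&=\left|\frac{\prod_{r=1}^4\theta_1(y+t_r)\theta_1(y-t_r)}{\lambda(y)^2\lambda(y-\frac\alpha2)\lambda(y+\frac\alpha2)}\right|>0,\label{a}\\
b(x)&=2\re\sum_{j=0}^1\kappa_j\Big[\zeta\big(x+\tfrac{j+\alpha}{2}\big)-\zeta\big(x+\tfrac{j-\alpha}{2}\big)\Big],\label{b}
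\end{align}
where
\[
\kappa_0=\frac{\prod_r\theta_1(t_r)\theta_4(\bar t_r)}{\lambda'(0)\mu(0)\lambda(\frac\alpha2)\mu(\frac\alpha2)},\qquad
\kappa_1=-\frac{\prod_r\theta_2(t_r)\theta_3(\bar t_r)}{\lambda'(0)\mu(0)\lambda(\frac\alpha2)\mu(\frac\alpha2)}.
\]
For $x\in\Gamma$ the \emph{difference Treibich-Verdier operator} acts on $\ell^2(\Z)$ by
\begin{equation}\label{H}
(H_xu)_n=a\big(x+(n+\tfrac12)\alpha\big)u_{n+1}+a\big(x+(n-\tfrac12)\alpha\big)u_{n-1}+b(x+n\alpha)u_n .
\end{equation}
It is gauge equivalent to van Diejen's operator whose couplings are, up to signs and periods, $t_r$ and $\bar t_r+\frac\tau2$.

Let $\alpha$ be irrational. Then the spectrum $\Sigma$ does not depend on $x$, and the integrated density of states $N(E)$ is continuous. A \emph{label} is a pair $(m,l)\in\Z^2$ with $0<m\alpha+l<1$. We set
\[
I_{m,l}=\{E\in\R\mid 1-N(E)=m\alpha+l\}.
\]
This gap is called \emph{open} if it is an interval of positive length, and \emph{collapsed} if it is a point. Every bounded component of $\R\setminus\Sigma$ is the interior of some $I_{m,l}$ (cf. \cite{DFZ}). So the coexistence problem takes the following form.\medskip

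\noindent\textbf{(Q)}: \emph{For which labels is $I_{m,l}$ open? In particular, when is $H_x$ finite-gap?}\medskip

The gaps are now dense and there is no Hill discriminant. For the almost Mathieu operator the same question is the \emph{Dry Ten Martini Problem}. Following work of Puig \cite{Puig} and others, Avila, You and Zhou proved the next result.\medskip

\noindent\textbf{Theorem B.} \cite{AYZ} \emph{For every irrational frequency and every nonzero non-critical coupling, all gaps of the almost Mathieu operator are open.}\medskip

The critical coupling is treated in \cite{Riedel,BF}, and subcritical Schr\"odinger operators of Type I in \cite{Ge}. The closest result to ours is by Cavicchioli \cite{Cav}, who recently determined the collapsed gaps of the extended Harper model. His criterion has the same shape as the one below. His proof deforms a hopping model on $\Z^2$ with trigonometric symbol, and is different from ours.

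Define the \emph{dual couplings}
\[
\gamma_r=\tfrac12T-t_r,\qquad T=t_1+t_2+t_3+t_4 .
\]
Our main result answers (Q) in terms of them.

\begin{theorem}\label{thm1}
Let $\alpha\in(0,1)$ be irrational, $|\im t_r|<h$ for all $r$, and $\sum_r|\im\gamma_r|\neq2h$. Then $I_{m,l}$ is collapsed if and only if
\begin{equation}\label{res}
\gamma_r\equiv\frac{l+j\alpha}{2}\pmod\Z
\end{equation}
for some $r\in\{1,2,3,4\}$ and some $j\in\{1-|m|,\,3-|m|,\dots,|m|-1\}$.
\end{theorem}

No arithmetic condition on $\alpha$ and no smallness of the couplings is assumed. The condition \eqref{res} does not involve $\tau$. If one $\gamma_r$ is real, then $\sum_r|\im\gamma_r|<2h$ holds automatically (see Section 2). We do not treat the critical hypersurface $\sum_r|\im\gamma_r|=2h$.

Call $\gamma_r$ \emph{resonant} if $\gamma_r=(n_r+j_r\alpha)/2$ with $n_r,j_r\in\Z$, and call $(n_r,j_r)\bmod 2$ its \emph{type}. There are four types, just as there are four factors of the spectral polynomial in \cite{CKLT}.

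\begin{corollary}\label{cor}
Under the assumptions of Theorem \ref{thm1}, let $s\in\{0,\dots,4\}$ be the number of types occurring among the resonant $\gamma_r$.
\begin{itemize}
\item[(1)] If $s\leq3$, then $\Sigma$ is a Cantor set, and the $m$ with a collapsed gap have density $s/4$ in $\Z$. If $s=0$, all gaps are open.
\item[(2)] If $s=4$, then $\Sigma$ consists of exactly $g+1$ disjoint bands, where $g=\sum_r\lfloor|j_r|/2\rfloor$.
\end{itemize}
\end{corollary}

\begin{remark}
The analogue of the potential with indices $(l_0,l_1,0,0)$, on the torus of modulus $\tau/2$, is $t=(0,\frac12,(l_0+\frac12)\alpha,\frac12+(l_1+\frac12)\alpha)$. For integers $l_0\geq l_1\geq0$ we get $s=4$, and the $|j_r|$ are $l_0+l_1+1$ and $l_0-l_1$, each twice. Hence $g=2l_0$, in agreement with the genus found in \cite{KZ} for $l_1=0$.
\end{remark}

The proof has two steps. First we replace the Fourier basis of Aubry duality by an orthonormal system of elliptic functions in which the operator is again tridiagonal. Products of theta functions of this kind are known from the Sklyanin algebra \cite{Ros,Spi}; our system is a Takenaka-Malmquist basis. The off-diagonal entries vanish exactly at the dual couplings. Second, a collapsed gap produces two almost eigenfunctions by \cite{AYZ}. Puig's Wronskian argument \cite{Puig} does not exclude this, since the recurrence may split, or almost split, at arbitrarily distant places. We use winding numbers to show that only $|m|$ off-diagonal entries matter.

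Section 2 contains the recurrence, and Section 3 the study of Lyapunov exponents. In Section 4 we prove a general criterion for a gap to be open. Theorem \ref{thm1} and Corollary \ref{cor} are proved in Section 5.

\section{Hardy spaces and a three-term recurrence}

Changing the signs of two of the $t_r$ preserves $a$, $b$ and the set $\{\pm\gamma_r\}$. The four values of $(\im T)^2$ obtained in this way have sum $4\sum(\im t_r)^2<16h^2$. So from now on we may assume
\begin{equation}\label{norm}
|\im T|<2h,\qquad\text{and hence}\qquad|\im\gamma_r|<2h .
\end{equation}
Put $\Lambda=\pi(\sum_r|\im\gamma_r|-2h)$. A sum $\sum\pm\gamma_r$ equals $\pm T$ if all signs agree, and equals some $\pm2t_r$ if the number of minus signs is odd. Therefore
\begin{equation}\label{signs}
\Lambda\geq0\ \Longrightarrow\ \text{two of the $\im\gamma_r$ are positive and two are negative.}
\end{equation}

We need three standard formulas. For $y\in\Gamma$, $t\in\C$ and $\{j,j'\}=\{1,4\}$,
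\begin{equation}\label{conj}
\overline{\theta_j(y+t)}=-ie^{\pi i(\re y+\bar t)}\theta_{j'}(y+\bar t).
\end{equation}
With $G=\prod_{n\geq1}(1-e^{-8\pi nh})$,
\begin{equation}\label{prod}
\begin{aligned}
\theta_1(z)&=iGe^{-\pi h}e^{-\pi iz}e^{\phi_1(z)},&&0<\im z<4h,\\
\theta_4(z)&=Ge^{\phi_4(z)},&&|\im z|<2h,
\end{aligned}
\end{equation}
where $\phi_1,\phi_4$ are holomorphic and $1$-periodic with mean zero. Finally $\theta_1(2z)=K\lambda(z)\mu(z)$, where $K=e^{\pi h}G^{-3}$.

Let $S=\{|\im x|\leq h\}$, and let $\cO$ be the space of even $1$-periodic functions holomorphic near $S$. Let $\cH$ be its closure in $L^2=L^2(\Gamma/\Z)$. For $|\im\eta|<h$ define $\varphi_\eta,\chi_\eta\in\cO$ by
\[
\varphi_\eta(x)=\frac{\theta_1(x+\eta)\theta_1(x-\eta)}{\theta_4(x+\bar\eta)\theta_4(x-\bar\eta)},\qquad
\chi_\eta(x)=\frac{\mu(x)}{\theta_4(x+\bar\eta)\theta_4(x-\bar\eta)} .
\]
By \eqref{conj}, $|\varphi_\eta|=1$ on $\Gamma$. Put $\eta_j=\eta+j\alpha$ and define, for all $j\in\Z$,
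\[
P_0=1,\quad P_{j+1}=P_j\varphi_{\eta_j},\quad \cH_j=P_j\cH,\quad e_j=P_j\chi_{\eta_j}/\|\chi_{\eta_j}\| .
\]
We call $(\cH_j)$ the \emph{chain of $\eta$}, and denote by $\Pi_j$ the orthogonal projection onto $\cH_j$.

We write $\|f\|_\delta$ for the supremum of $|f|$ on $|\im x-h|<\delta$. If $f$ is periodic or antiperiodic and has no zero on $\Gamma+iy$, let $w_y(f)$ be the increment of $\frac1{2\pi}\arg f$ along one period of this line. For holomorphic $f$ and $y<y'$, the difference $w_y(f)-w_{y'}(f)$ counts the zeros between the two lines. Inequalities for $w_y$ are understood to hold whenever it is defined.

\begin{lemma}\label{lem1}
Let $0<\delta<h-|\im\eta|$.
\begin{itemize}
\item[(i)] The functions $e_i$, $i\geq j$, form an orthonormal basis of $\cH_j$.
\item[(ii)] $\|\Pi_jf\|_{\delta/2}\leq C(j,\delta)\|f\|_\delta$.
\item[(iii)] Let $f$ be holomorphic on $|\im x-h|<\delta$ and $0<y<\delta$. If $f\in\cH_j$, then $w_{-y}(f)\leq-j$. If $f\perp\cH_j$, then $w_y(f)\geq1-j$.
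\end{itemize}
\end{lemma}

\begin{proof}
(i) The zeros of $\varphi_\eta$ in $S$ are $\pm\eta+\Z$, and $\chi_\eta$ has none. Hence $\cO=\C\chi_\eta+\varphi_\eta\cO$. By \eqref{conj}, on $\Gamma$ we have
\begin{equation}\label{chibar}
\overline{\chi_\eta(x)}=\frac{i\lambda(x)}{\theta_1(x+\eta)\theta_1(x-\eta)} .
\end{equation}
So for $f\in\cO$ the function $f\varphi_\eta\overline{\chi_\eta}$ extends to an odd periodic holomorphic function on $S$, and its integral vanishes. Thus $\cH_j=\C e_j\oplus\cH_{j+1}$. An element of $\bigcap_i\cH_i$ is holomorphic inside $S$ and has infinitely many zeros on a compact set, so it is zero.

(ii) The functions $\cos2\pi nx$, $n\geq0$, form an orthogonal basis of $\cH$, and the $\overline{\sin2\pi nx}$, $n\geq1$, form one of $\cH^\perp$. So $\Pi_0$ preserves each plane spanned by $e^{\pm2\pi in\re x}$. Since $\Pi_j=P_j\Pi_0P_j^{-1}$, the bound follows.

(iii) As $w_{\pm y}(P_j)=-j$, we may take $j=0$. For an even or odd periodic function $F$ holomorphic inside $S$, the number $-2w_{-y}(F)$ counts its zeros in $|\im x|<h-y$ modulo $\Z$. This gives the first claim. If $f\perp\cH$, then $\bar f$ extends from $\Gamma$ to an odd such function $F$. It vanishes at $0$ and $\frac12$, so $w_y(f)=-w_{-y}(F)\geq1$.
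\end{proof}

Suppose that a bounded self-adjoint operator $\cL$ on $L^2$ satisfies
\begin{equation}\label{shift}
\cL\cH_j\subset\cH_{j-1}\quad\text{for all }j\in\Z .
\end{equation}
Then $\cL e_j$ lies in $\cH_{j-1}$ and is orthogonal to $\cH_{j+2}$. Writing $f_j=\langle f,e_j\rangle$, we obtain
\begin{align}
\cL e_j&=c_je_{j-1}+d_je_j+\bar c_{j+1}e_{j+1},\label{rec}\\
[\cL,\Pi_j]f&=c_jf_je_{j-1}-\bar c_jf_{j-1}e_j,\label{comm}
\end{align}
with $c_j\in\C$ and $d_j\in\R$.

We now construct such an operator from $H_x$. For $\nu\in\R$ put $\eta=\nu-\frac T2$ and $\xi=\eta-\frac\alpha2$. By \eqref{norm}, $|\im\eta|<h$. Define
\[
U_\nu(y)=\frac{\prod_r\theta_1(y+t_r)\theta_4(y-\bar t_r)}{\lambda(y)\mu(y)\lambda(y-\frac\alpha2)\mu(y+\frac\alpha2)}\cdot\frac{\theta_1(\xi+y)\theta_4(\bar\xi-y)}{\theta_1(\xi-y)\theta_4(\bar\xi+y)},
\]
\[
\cL_\nu f(x)=U_\nu(x+\tfrac\alpha2)f(x+\alpha)+U_\nu(\tfrac\alpha2-x)f(x-\alpha)+b(x)f(x).
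\]

\begin{proposition}\label{prop1}
Let $\alpha\in(0,1)\setminus\{\frac12\}$ be rational or irrational.
\begin{itemize}
\item[(i)] On $\Gamma$ we have $U_\nu(-y)=\overline{U_\nu(y)}$ and $U_\nu=ae^{-2\pi i\nu+i\phi}$, where $\phi$ is real-analytic and periodic. Both $\phi$ and $\log a$ have mean zero. In particular $\cL_\nu$ is self-adjoint.
\item[(ii)] $\cL_\nu$ satisfies \eqref{shift} for the chain of $\eta$. Moreover $c_j=c(\nu+j\alpha)$ and $d_j=d(\nu+j\alpha)$, where $c,d$ are real-analytic and $1$-periodic, and
\begin{equation}\label{c}
c(\nu)=-K^2\,\frac{\|\chi_{\eta-\alpha}\|}{\|\chi_\eta\|}\cdot\frac{\prod_r\theta_1(\xi+t_r)\theta_4(\xi-\bar t_r)}{\theta_4(\xi+\bar\xi)\theta_4(\xi+\bar\xi+\alpha)} .
\end{equation}
\item[(iii)] $c(\nu)=0$ if and only if $\nu-\frac\alpha2\equiv\gamma_r\pmod\Z$ for some $r$. Also $\int_0^1\log|c|\,d\nu=\Lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
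(i) Use $\theta_2(z)=\theta_1(z+\frac12)$ and $\theta_3(z)=\theta_4(z+\frac12)$. The numerator and the denominator of $U_\nu$ then contain five factors $\theta_1$ and five factors $\theta_4$ each. Apply \eqref{conj} to all of them. The exponentials multiply to $\exp\pi i(\bar T-T+2\bar\xi-2\xi-2)=1$, and we get $\overline{U_\nu(y)}=U_\nu(-y)$. The same formula gives $|U_\nu|=a$. By \eqref{prod}, $U_\nu$ equals $e^{-\pi i(T+2\xi+\alpha)}=e^{-2\pi i\nu}$ times the exponential of a periodic function with mean zero.

(ii) Cancelling theta functions, we find
\begin{equation}\label{cov}
U_\nu(y)\,\frac{\varphi_\eta(y+\frac\alpha2)}{\varphi_\eta(y-\frac\alpha2)}=U_{\nu+\alpha}(y).
\end{equation}
Hence $\cL_\nu P_j=P_j\cL_{\nu+j\alpha}$, and it is enough to treat $j=0$. By continuity in $\nu$ we may assume $2\xi\notin\Z+\{0,\pm\alpha,2\alpha\}$.

The function $b$ extends to an even elliptic function. Its poles in $S$ lie in $\pm\frac\alpha2+\frac12\Z$, and its residue at $\frac{j-\alpha}2$ is $\kappa_j$ for $j=0,1$. The poles of $U_\nu$ in $S$ are simple and lie in $\{0,\frac\alpha2\}+\frac12\Z$ and $\xi+\Z$. The second fraction in $U_\nu$ equals $1$ at $y=0$ and $-1$ at $y=\frac12$. So the residue of $U_\nu$ at $\frac j2$ is $-\kappa_j$.

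Let $f\in\cO$. Then $\cL_\nu f$ is even and periodic, with at most simple poles in $S$. By evenness it has no pole at $0$ or $\frac12$. At $x=\frac{j-\alpha}2$ we have $f(x+\alpha)=f(x)$, so the residues cancel. The only poles left are $\pm(\eta-\alpha)$. Thus $\varphi_{\eta-\alpha}\cL_\nu f\in\cO$, which proves \eqref{shift}.

The coefficient of $\chi_{\eta-\alpha}$ in $\varphi_{\eta-\alpha}\cL_\nu\chi_\eta$ is found by evaluating at $x=\eta-\alpha$. It equals
\[
\chi_\eta(\eta)\lim_{x\to\eta-\alpha}\frac{\theta_1(x+\eta-\alpha)\theta_1(x-\eta+\alpha)}{\mu(x)}\,U_\nu(x+\tfrac\alpha2).
\]
Applying $\theta_1(2z)=K\lambda(z)\mu(z)$ at $z=\xi$ and $z=\xi-\frac\alpha2$, we obtain \eqref{c}.

(iii) We have $\xi+t_r=\nu-\frac\alpha2-\gamma_r$ and $|\im(\xi-\bar t_r)|=|\im\gamma_r|<2h$. This gives the zeros. By \eqref{prod}, the mean of $\log|\theta_1(\xi+t_r)|$ is $\log G-\pi h+\pi|\im\gamma_r|$, and each $\theta_4$ has logarithmic mean $\log G$. The ratio of norms has logarithmic mean $0$. Adding $2\log K$ gives $\Lambda$.
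\end{proof}

\section{Rational steps and subcriticality}

To any real-analytic periodic $a>0$ and $b$ on $\Gamma$ we attach the operator \eqref{H} and the $SL(2,\R)$ cocycle
\[
A_E(x)=\frac1{a(x+\frac\alpha2)}\begin{pmatrix}E-b(x)&-1\\a(x+\frac\alpha2)^2&0\end{pmatrix}
\]
over $x\mapsto x+\alpha$. We say that the operator is \emph{subcritical} if, for every $E\in\Sigma$, the Lyapunov exponent of $A_E(\cdot+iy)$ vanishes for all small real $y$. We use the following fact \cite[Theorem 1.5]{AJS}: \emph{the Lyapunov exponent of an analytic cocycle is jointly continuous in the frequency and the cocycle at every irrational frequency, rational approximants included.}

Let $J$ be the \emph{dual operator}, namely the quasi-periodic Jacobi operator with off-diagonal entries $|c(\nu+j\alpha)|$ and diagonal entries $d(\nu+j\alpha)$. For $x\in\Gamma$ put
\[
\widetilde U_x(\nu)=\overline{c(\nu+\alpha)}\,\varphi_\eta(x),\qquad\eta=\nu-\tfrac T2 .
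\]
If $\Lambda>0$, then \eqref{signs}, \eqref{prod} and \eqref{c} show that
\begin{equation}\label{wind0}
\nu\mapsto\widetilde U_x(\nu)\text{ has no real zero and has winding number }0 .
\end{equation}

\begin{proposition}\label{prop2}
Let $\alpha$ be irrational. If $\Lambda<0$, then $H_x$ is subcritical. If $\Lambda>0$, then $J$ is subcritical and has the same integrated density of states as $H_x$.
\end{proposition}

\begin{proof}
We first derive a relation of Chambers type. Replace $\alpha$ everywhere by a reduced fraction $p/q$ with $q\geq3$. For $x\in\Gamma$, the operator $\cL_\nu$ acts on the values $f(x+jp/q)$, $0\leq j<q$, by a cyclic tridiagonal matrix.

The values of $e_0,\dots,e_{q-1}$ at these points form a basis of $\C^q$. Indeed, the $e_j/e_0$ are even elliptic functions whose poles lie in one divisor of degree $2q-2$. So a nontrivial combination cannot vanish at the $2q$ points $\pm(x+jp/q)$. Furthermore $P_q$ has period $p/q$ and $e_{j+q}=P_qe_j$. Hence by \eqref{rec} the matrix in this basis is again cyclic tridiagonal. Comparing characteristic polynomials gives
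\begin{equation}\label{cham}
D(x,E)-2\re\prod_{j=0}^{q-1}U_\nu\big(x+\tfrac{(2j+1)p}{2q}\big)=\widetilde D(\nu,E)-2\re\prod_{j=0}^{q-1}\widetilde U_x\big(\nu+\tfrac{jp}q\big).
\end{equation}
Here $D$ is the trace $\Delta(x,E)$ of the $q$-step transfer matrix of $H_x$, multiplied by the product of $a$ over one period. The function $\widetilde D$ does not depend on $x$, and it has the same meaning for $J$ when $c$ has no real zero. The identity extends analytically to complex $x$ and $\nu$.

Now let $p/q\to\alpha$. Suppose that $F$ is periodic, holomorphic and zero-free near a horizontal line, with winding number $0$ and logarithmic mean $\ell$. Then its Fourier series shows that
\begin{equation}\label{orbit}
\prod_{j=0}^{q-1}|F(z+jp/q)|\asymp e^{q\ell}
\end{equation}
uniformly near that line.

Let $\Lambda<0$ and fix $\nu$. On $\Gamma+iy$ with $|y|$ small, \eqref{orbit} applies to $a$, to $U_\nu$ and to the continuation of $\overline{U_\nu}$, with $\ell=0$. The last term of \eqref{cham} is $O(e^{q(\Lambda+o(1)+C|y|)})$ by Proposition \ref{prop1}(iii). Hence $D(x,E)-\widetilde D(\nu,E)$ is bounded on a thin strip around $\Gamma$, uniformly in $q$ and $E$.

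Fix $E\in\Sigma$ and $x_0\in\Gamma$. The periodic operators converge strongly to $H_{x_0}$, so there are $E_q\to E$ with $|\Delta(x_0,E_q)|\leq2$. Then $\widetilde D(\nu,E_q)$ is bounded, and so $\Delta(\cdot,E_q)$ is bounded on the strip. The periodic Lyapunov exponents on the strip are therefore $O(1/q)$. By continuity $H_x$ is subcritical.

Let $\Lambda>0$. We fix $x$ and repeat the argument in the variable $\nu$. By \eqref{wind0} and \eqref{orbit}, the products of $|c|$, of $\widetilde U_x$ and of its conjugate have size $e^{q\Lambda}$ near the real axis. The second term of \eqref{cham} is $O(e^{Cq|\im\nu|})$. After division by $e^{q\Lambda}$, the same reasoning shows that $J$ is subcritical.

Finally, the two cyclic matrices are similar. The normalized traces of their $n$-th powers converge to the $n$-th moments of the densities of states of $H_x$ and $J$. So these measures coincide.
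\end{proof}

\section{From the viewpoint of the winding number}

In this section $\alpha$ is irrational, and $a>0$ and $b$ are \emph{arbitrary} real-analytic periodic functions on $\Gamma$. Let $q_n$ be the continued fraction denominators of $\alpha$, and $\beta(\alpha)=\limsup q_n^{-1}\log q_{n+1}$. The rotation number $\rho(E)$ of $A_E$ satisfies $2\rho=1-N$.

\begin{proposition}\label{prop3}
Assume that the operator \eqref{H} is subcritical. Let $(m,l)$ be a label, $k=|m|$ and $\nu=(l-k\alpha)/2$. Let $U=ae^{-2\pi i\nu+i\phi}$ with $\phi$ real-analytic, periodic and of mean zero. Suppose that
\[
\cL f(x)=U(x+\tfrac\alpha2)f(x+\alpha)+\overline{U(x-\tfrac\alpha2)}f(x-\alpha)+b(x)f(x)
\]
satisfies \eqref{shift} for some chain, and let $c_j$ be as in \eqref{rec}.
\begin{itemize}
\item[(i)] If $c_1c_2\cdots c_k\neq0$, then $I_{m,l}$ is open.
\item[(ii)] If $c_1c_2\cdots c_k=0$ and $\beta(\alpha)=0$, then $I_{m,l}$ is collapsed.
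\end{itemize}
\end{proposition}

We say that $B:\Gamma\to SL(2,\R)$ has \emph{degree} $m$ if $B(x+1)=(-1)^mB(x)$ and $B$ is homotopic among such maps to the rotation by the angle $\pi m\re x$. We use the following consequence of Avila's almost reducibility theorem \cite{Av1,Av2}.\medskip

\noindent\textbf{Theorem 4.A.} \cite[Theorems 3.2 and 3.3]{AYZ} \emph{Let $A$ be an analytic $SL(2,\R)$ cocycle homotopic to a constant, whose Lyapunov exponent vanishes on a strip, and let $2\rho=m\alpha+l$. Consider the equation
\begin{equation}\label{red}
(-1)^lB(x+\alpha)^{-1}A(x)B(x)=\begin{pmatrix}1&s\\0&1\end{pmatrix}+F(x),
\end{equation}
with $B$ analytic of degree $m$ and $s\in\R$.}
\begin{itemize}
\item[(1)] \emph{If $\beta(\alpha)=0$, it has a solution with $F=0$.}
\item[(2)] \emph{If $\beta(\alpha)>0$, there are $c_*,C_*,\delta>0$ and infinitely many $n$ with $\log q_{n+1}\geq c_*q_n$ for which it has a solution with $|s|\leq1$ and}
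\[
\|B\|_\delta\leq\exp(C_*q_{n+1}e^{-c_*q_n}),\qquad\|F\|_\delta\leq\exp(-c_*2^{-n}q_{n+1}).
\]
\end{itemize}

The next lemma is a simple form of the argument of Moser and P\"oschel \cite{MP}.

\begin{lemma}\label{lem2}
Let $E\in I_{m,l}$ and let \eqref{red} hold for $A_E$, where either $F=0$, or $|s|\leq1$ and $F$ is small. If $|s|>\sup_\Gamma\|F\|$, then $I_{m,l}$ is open. If $s=0$ and $F=0$, then it is collapsed.
\end{lemma}

\begin{proof}
Replace $A_E$ by $A_{E+\epsilon}$ on the left of \eqref{red}, with $\epsilon$ small. We compute the rotation number of this cocycle with the lift that turns every direction by less than $\pi$. It differs from $\rho(E+\epsilon)-\rho(E)$ by an element of $\frac12\Z$. Both numbers are small or, more precisely, their difference is less than $\frac12$ in modulus, so they are equal.

If $|s|>\sup\|F\|$, the vertical direction is turned in one and the same sense for all $x$ and all small $\epsilon$. So $\rho(E+\epsilon)-\rho(E)$ cannot take both signs. Since $\rho$ is monotone, it is constant on one side of $E$.

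The matrix $A_{E+\epsilon}A_E^{-1}$ is a shear which fixes only the horizontal direction, and $A_E$ does not fix that direction. So if $s=0$ and $F=0$, two steps of the new cocycle turn every direction strictly in the same sense for $\epsilon\neq0$. Hence $\rho(E+\epsilon)\neq\rho(E)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop3}(i)]
Assume that $I_{m,l}=\{E\}$. Then $E\in\Sigma$, and Theorem 4.A applies. Put $\sigma=(-1)^l$.

If $\beta(\alpha)>0$, let $n$ run through the indices in Theorem 4.A(2), and put $M=4^{-n}q_{n+1}$. Since $2^{(n-1)/2}\leq q_n\leq c_*^{-1}\log q_{n+1}$, we have $M\geq q_{n+1}^{1/2}$ for large $n$. We call a sequence \emph{tame} if it is $O(e^{CM})$ for some $C$, and \emph{negligible} if it is $O(e^{-CM})$ for every $C$. Functions are measured in $\|\cdot\|_\delta$, where $\delta>0$ is independent of $n$ and will be decreased finitely many times. By interpolation, a tame sequence of functions that is negligible in $L^2$ is negligible. The sequences $B^{\pm1}$ and $q_{n+1}$ are tame, while $F$ and $e^{-\epsilon q_{n+1}}$ are negligible for every $\epsilon>0$. By Lemma \ref{lem2}, $s$ is negligible too.

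If $\beta(\alpha)=0$, all objects below are independent of $n$, and ``negligible'' means zero. The same proof then applies. Note that in both cases $\cL$, $e_j$ and $c_j$ do not depend on $n$.

\medskip\noindent\textbf{Step 1.} We describe the almost eigenfunctions of $\cL$.

We solve $\Xi(x+\alpha)-\Xi(x)=\phi(x+\frac\alpha2)$ up to a negligible error, with $\Xi$ real on $\Gamma$. For $\beta(\alpha)=0$ there is an exact analytic solution. Otherwise we keep the Fourier modes $0<|j|<q_{n+1}$. Recall that $\operatorname{dist}(j\alpha,\Z)\geq1/(2q_i)$ for $0<|j|<q_i$. Using this for $i=n$ and $i=n+1$, we get
\[
\|\Xi\|_\delta\leq C(q_n+q_{n+1}e^{-q_n/C})\leq M .
\]
So $\Omega(x)=\exp(-\pi ik(x-ih)-i\Xi(x))$ and $\Omega^{-1}$ are tame. By the choice of $\nu$,
\[
U(x+\tfrac\alpha2)\,\Omega(x+\alpha)/\Omega(x)-\sigma a(x+\tfrac\alpha2)\quad\text{is negligible.}
\]

For a tame periodic function $f$ put $\psi=f/\Omega$ and
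\[
Y(x)=\big(\psi(x),\ \sigma a(x-\tfrac\alpha2)\psi(x-\alpha)\big)^t .
\]
Then $(\cL-E)f$ is negligible if and only if $\sigma A_E(x)Y(x)-Y(x+\alpha)$ is negligible. In this case we call $f$ an \emph{almost eigenfunction}.

Let $(\psi_1,\psi_2)$ be the first row of $B$. For $v\in\C^2$ put
\[
\psi_v=v_1\psi_1+v_2\psi_2,\qquad f^v=\Omega\psi_v .
\]
By \eqref{red}, $f^v$ is an almost eigenfunction for every tame $v$.

Conversely, let $f$ be an almost eigenfunction. Then $Z=B^{-1}Y$ is periodic and tame, and $Z(x+\alpha)-Z(x)$ is negligible. The Fourier modes $0<|j|<q_{n+1}$ of $Z$ are negligible because the reciprocals of their divisors are tame. The higher modes are negligible by analyticity. So $f-f^v$ is negligible, where $v$ is the mean of $Z$.

On $\Gamma$ the real vector $(\psi_1,\psi_2)$ has length at least $\|B\|_\delta^{-1}$, and it turns by $\pm k\pi$ over one period. As $k\geq1$, it takes every direction up to sign. Hence
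\begin{equation}\label{lower}
\sup_\Gamma|f^v|\geq|v|/(2\|B\|_\delta).
\end{equation}

\noindent\textbf{Step 2.} We prove that an almost eigenfunction $f$ is negligible if $f\in\cH_{k+1}$ or $f\perp\cH_0$.

If $v$ is not a multiple of a real vector, then $\psi_v$ has no zero on $\Gamma$ and $w_0(\psi_v)=\pm\frac k2$. Since $w_y$ is non-increasing in $y$ and $w_y(\Omega)=-\frac k2$, we get
\begin{equation}\label{wv}
w_{-y}(f^v)\geq-k,\qquad w_y(f^v)\leq0\qquad(0<y<\delta).
\end{equation}
By perturbing $v$, we see that \eqref{wv} holds for all $v\neq0$.

Choose a tame $v$ with $f-f^v$ negligible. If $f$ is not negligible, then $|v|\geq e^{-CM}$ along a subsequence. We apply Cartan's minimum modulus estimate \cite[Lecture 11]{Levin} to the tame function $f^v$, using \eqref{lower}. It gives two lines, one on each side of $\Gamma$ and as close to it as we prescribe, on which $|f^v|\geq e^{-C'M}$. By Rouch\'e's theorem $f$ satisfies \eqref{wv} on these lines for large $n$. This contradicts Lemma \ref{lem1}(iii), with $j=k+1$ or $j=0$.

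\medskip\noindent\textbf{Step 3.} We use the recurrence.

For almost eigenfunctions $f,f'$, formula \eqref{comm} shows that
\[
c_1f_1\overline{f_0'}-\bar c_1f_0\overline{f_1'}=\langle[\cL-E,\Pi_1]f,f'\rangle
\]
is negligible. The left side is a nondegenerate form on $\C^2$, since $c_1\neq0$. So the linear map $v\mapsto(f^v_0,f^v_1)$ has negligible determinant. Hence there is a unit vector $v$ such that $f=f^v$ has negligible $f_0$ and $f_1$. By \eqref{rec}, each
\[
\bar c_jf_{j-1}+(d_j-E)f_j+c_{j+1}f_{j+1}
\]
is negligible. Since $c_2,\dots,c_k\neq0$, the coefficients $f_0,\dots,f_k$ are all negligible.

By \eqref{comm} and Lemma \ref{lem1}(ii), $\Pi_1f$ and $f-\Pi_1f$ are almost eigenfunctions. They differ negligibly from $\Pi_{k+1}f$ and $f-\Pi_0f$ respectively. By Step 2 both are negligible. So $f$ is negligible, which contradicts \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop3}(ii)]
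Assume that $I_{m,l}$ is open and let $E\in\Sigma$ be one of its endpoints. Then \eqref{red} holds with $F=0$, and $s\neq0$ by Lemma \ref{lem2}. Define $\Omega$ and $\psi_1$ as above; all equations are now exact.

An analytic periodic solution of $\cL f=Ef$ gives a periodic vector $Z$ with $Z_2(x+\alpha)=Z_2(x)$ and $Z_1(x+\alpha)=Z_1(x)+sZ_2(x)$. So $Z_2=0$ and $Z_1$ is constant. Thus these solutions are exactly the multiples of $f=\Omega\psi_1$.

Let $c_j=0$ with $1\leq j\leq k$. By \eqref{comm}, $\Pi_j$ commutes with $\cL$. By Lemma \ref{lem1}(ii), $\Pi_jf$ is a multiple of $f$. Hence $f\in\cH_j$ or $f\perp\cH_j$.

The function $\psi_1$ is real on $\Gamma$ and has at least $k$ zeros there per period. So $w_{-y}(\psi_1)=-w_y(\psi_1)\geq\frac k2$ for small $y>0$. Therefore $w_{-y}(f)\geq0>-j$ and $w_y(f)\leq-k<1-j$. Both alternatives contradict Lemma \ref{lem1}(iii).
\end{proof}

\section{Proof of Theorem \ref{thm1}}

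We return to the functions \eqref{a}--\eqref{b}, and fix a label $(m,l)$ with $k=|m|$.

\begin{proof}[Proof of Theorem \ref{thm1} for $\Lambda<0$]
Take $\nu=(l-k\alpha)/2$. By Propositions \ref{prop1} and \ref{prop2}, Proposition \ref{prop3} applies to $\cL_\nu$. Moreover $c_j=0$ if and only if
\[
\gamma_r\equiv\tfrac12\big(l+(2j-1-k)\alpha\big)\pmod\Z
\]
for some $r$. So $c_1\cdots c_k=0$ is precisely the condition \eqref{res}. If this condition fails, the gap is open.

Suppose that \eqref{res} holds and that $I_{m,l}$ has an interior point $E$. Then $A_E$ is uniformly hyperbolic, and its stable direction has degree $m$ (cf. \cite{DFZ}). Move $\alpha$ slightly to a Diophantine number $\alpha'$, and move $\gamma_r$ along the real axis so that \eqref{res} persists. This is possible since $t_i=\frac12\sum_r\gamma_r-\gamma_i$. Uniform hyperbolicity and the degree are preserved, and by continuity $2\rho(E)=m\alpha'+l$. So the gap with the same label is open for $\alpha'$. This contradicts Proposition \ref{prop3}(ii).
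\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} for $\Lambda>0$]
By \eqref{signs} no $\gamma_r$ is real, so we must show that $I_{m,l}$ is open. By Proposition \ref{prop2} it suffices to verify the remaining hypotheses of Proposition \ref{prop3}(i) for $J$.

Fix $x_0\in\Gamma$, and put $x_n=x_0+n\alpha$ and $y_n=x_n+\frac\alpha2$. Define functions of $\nu$ by
\[
W_0=1,\qquad W_{n+1}=W_n\,\frac{U_\nu(y_n)}{a(y_n)},\qquad\mathcal E_n=W_n\,\frac{\chi_\eta(x_n)}{\|\chi_\eta\|}\qquad(n\in\Z).
\]
By \eqref{cov}, $W_n(\nu)\varphi_\eta(x_n)=\varphi_\eta(x_0)W_n(\nu+\alpha)$. We evaluate \eqref{rec} with $j=0$ at $x_n$ and multiply by $W_n$. This gives
\begin{equation}\label{dual}
\widetilde\cL\mathcal E_n=a(y_n)\mathcal E_{n+1}+b(x_n)\mathcal E_n+a(y_{n-1})\mathcal E_{n-1},
\end{equation}
where
\[
\widetilde\cL f(\nu)=\widetilde U_{x_0}(\nu)f(\nu+\alpha)+\overline{\widetilde U_{x_0}(\nu-\alpha)}f(\nu-\alpha)+d(\nu)f(\nu).
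\]

We claim that the $\mathcal E_n$ come from a chain. Use the variable $x'=\re\eta+ih\in\Gamma$. Let $(e_n')$ be the orthonormal system for the chain of $\eta'=\re x_0-\frac i2\im T$. Below, $\propto$ means equality up to a nonzero factor independent of $\nu$. Shifting two arguments by $\frac\tau2$, we find
\[
\frac{\mathcal E_{n+1}}{\mathcal E_n}\propto\frac{\theta_1(\eta+x_n)\theta_4(\bar\eta-x_n)}{\theta_1(\eta-x_{n+1})\theta_4(\bar\eta+x_{n+1})}\propto\frac{\theta_1(x'+\eta_n')\theta_1(x'-\eta_n')}{\theta_4(x'+\bar\eta_{n+1}')\theta_4(x'-\bar\eta_{n+1}')}\propto\frac{e_{n+1}'}{e_n'} .
\]
Hence $\mathcal E_n\propto\Upsilon e_n'$ for all $n$, where $\Upsilon=\mathcal E_0/e_0'$. By \eqref{conj}, $|\Upsilon|^{-1}\propto\|\chi_\eta\|\,|\mu(x')|$. By \eqref{chibar}, $|\chi_\eta|^2$ extends to an odd function whose only poles in $S$ are $\pm\eta$. The residue theorem therefore gives $\|\chi_\eta\|^{-2}\propto\theta_4(2\re\eta)$. On the other hand,
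\[
|\mu(x')|^2=|\lambda(x')\mu(x')|\propto|\theta_1(2x')|\propto\theta_4(2\re\eta).
\]
So $|\Upsilon|$ is constant.

Thus $\cL'=\Upsilon^{-1}\widetilde\cL\Upsilon$ is a self-adjoint difference operator with the potential of $J$. Its coefficient $U'$ has the modulus of the off-diagonal function of $J$. By \eqref{dual} and Lemma \ref{lem1}(i), $\cL'$ satisfies \eqref{shift}, and none of its off-diagonal entries vanishes because $a>0$.

By \eqref{wind0}, $U'$ has winding number $0$. The mean of $\arg U'$ differs from that of $\arg\widetilde U_{x_0}$ by $2\pi\alpha w_0(\Upsilon)$, which does not depend on $x_0$. As $x_0$ runs through one period, $\varphi_\eta(x_0)$ winds once, so this mean takes every value modulo $2\pi$. We choose $x_0$ so that it equals $-\pi(l-k\alpha)$. Now Proposition \ref{prop3}(i) shows that $I_{m,l}$ is open.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For each $k\geq1$ there are exactly two labels with $|m|=k$. Their values of $l$ have sum $1$, so they have opposite parities. Divide the labels into four classes according to $(l,m+1)\bmod2$. Each class has density $\frac14$, and its values $m\alpha+l$ are dense in $[0,1]$.

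By Theorem \ref{thm1}, a resonant $\gamma_r$ collapses exactly those gaps in the class of its type for which $|m|>|j_r|$. This gives the density $s/4$. If $s\leq3$, all gaps of one class are open, so $\Sigma$ contains no interval. It has no isolated point because $N$ is continuous. If $s=4$, each class contains exactly one resonant coupling $\gamma_r$. Its open gaps correspond to the $k$ with $1\leq k<|j_r|$ and $k\equiv j_r+1\pmod2$, and there are $\lfloor|j_r|/2\rfloor$ of them.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Av1} A. Avila, \emph{Almost reducibility and absolute continuity I}, arXiv:1006.0704.
\bibitem{Av2} A. Avila, \emph{KAM, Lyapunov exponents, and the spectral dichotomy for typical one-frequency Schr\"odinger operators}, arXiv:2307.11071.
\bibitem{AJS} A. Avila, S. Jitomirskaya and C. Sadel, \emph{Complex one-frequency cocycles}, J. Eur. Math. Soc. 16 (2014), 1915--1935.
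\bibitem{AYZ} A. Avila, J. You and Q. Zhou, \emph{Dry Ten Martini Problem in the non-critical case}, arXiv:2306.16254.
\bibitem{BF} D. S. Borgnia and M. Faust, arXiv:2112.06869v2.
\bibitem{Cav} R. Cavicchioli, \emph{The Dry Martini Problem in the extended Harper's model}, arXiv:2612.17491.
\bibitem{Cha} O. Chalykh, \emph{Bethe Ansatz for the Ruijsenaars model of $BC_1$-type}, SIGMA 3 (2007), 028.
\bibitem{CKLT} Z. Chen, T.-J. Kuo, C.-S. Lin and K. Takemura, \emph{Real-root property of the spectral polynomial of the Treibich-Verdier potential and related problems}, J. Differential Equations 264 (2018), 5408--5431.
\bibitem{CL} Z. Chen and C.-S. Lin, \emph{Sharp nonexistence results for curvature equations with four singular sources on rectangular tori}, Amer. J. Math. 142 (2020), 1269--1300.
\bibitem{DFZ} D. Damanik, J. Fillman and Z. Zhang, \emph{Johnson-Schwartzman gap labelling for ergodic Jacobi matrices}, J. Spectr. Theory 13 (2023), 297--318.
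\bibitem{vD} J. F. van Diejen, \emph{Integrability of difference Calogero-Moser systems}, J. Math. Phys. 35 (1994), 2983--3004.
\bibitem{Ge} L. Ge, \emph{The Dry Ten Martini Problem for subcritical Type I operators}, arXiv:2609.37438.
\bibitem{Ince} E. L. Ince, \emph{Further investigations into the periodic Lam\'e functions}, Proc. Roy. Soc. Edinburgh 60 (1940), 83--99.
\bibitem{KZ} I. Krichever and A. Zabrodin, \emph{Spin generalization of the Ruijsenaars-Schneider model, non-abelian 2D Toda chain and representations of Sklyanin algebra}, Russian Math. Surveys 50 (1995), 1101--1150.
\bibitem{Levin} B. Ya. Levin, \emph{Lectures on entire functions}, Amer. Math. Soc., 1996.
\bibitem{MW} W. Magnus and S. Winkler, \emph{Hill's equation}, Interscience, 1966.
\bibitem{MP} J. Moser and J. P\"oschel, \emph{An extension of a result by Dinaburg and Sinai on quasi-periodic potentials}, Comment. Math. Helv. 59 (1984), 39--85.
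\bibitem{Puig} J. Puig, \emph{Cantor spectrum for the almost Mathieu operator}, Comm. Math. Phys. 244 (2004), 297--309.
\bibitem{Riedel} N. Riedel, \emph{Persistence of gaps in the spectrum of certain almost periodic operators}, arXiv:math/0504088v4.
\bibitem{Ros} H. Rosengren, \emph{An elementary approach to $6j$-symbols (classical, quantum, rational, trigonometric, and elliptic)}, Ramanujan J. 13 (2007), 131--166.
\bibitem{Spi} V. P. Spiridonov, \emph{Continuous biorthogonality of the elliptic hypergeometric function}, arXiv:0801.4137.
\bibitem{TV} A. Treibich and J.-L. Verdier, \emph{Rev\^etements exceptionnels et sommes de 4 nombres triangulaires}, Duke Math. J. 68 (1992), 217--236.
\end{thebibliography}
\end{document}
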